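\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}

\title[Induced representations for arbitrary orbits]{Induced representations of the group $B_0^{\mathbb Z}$ corresponding to arbitrary orbits}
\author{Claude}
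\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_0^{\Z}$ be the group of finitary upper unitriangular real matrices indexed by $\Z$. Kosyak attached induced representations of this group to the {\it generic} coadjoint orbits and proved their irreducibility for ergodic Gaussian measures. We construct irreducible induced representations for {\it every} orbit. Each irreducible unitary representation of $B_0^{\Z}$ is weakly equivalent to one of them, and the weak equivalence classes correspond bijectively to the closures of the orbits. Unitary equivalence would be too much to ask: we exhibit an irreducible representation that is not induced from a character for any Hilbert--Lie completion. For generic orbits we give criteria of irreducibility and equivalence that are valid for all quasi-invariant measures.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

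The {\it orbit method} of Kirillov \cite{Kir} produces all irreducible unitary representations of a simply connected nilpotent Lie group by induction from characters. Our aim is to determine how much of this remains true for the infinite-dimensional ``nilpotent'' group $B_0^{\Z}$.

Induction for infinite-dimensional groups was defined by Kosyak \cite{Kos14}; see also the book \cite{Kos18}. It requires a completion $\tilde G$ of the group and a quasi-invariant measure on a homogeneous space of $\tilde G$. The main result of \cite{Kos14}, Theorem~3.14, treats the functionals supported on an antidiagonal, with no zeros on it. It says that the induced representation is irreducible for ergodic Gaussian product measures. That paper leaves three questions open. How can one induce from a general orbit, and is the result irreducible (Subsection~3.6)? Does induction give all irreducible representations (Subsection~3.3)? Are two induced representations equivalent exactly when their measures are equivalent and their functionals lie in one orbit (Conjecture~3.5)? We address all three.

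The article is organized as follows. Section~\ref{s.fin} collects the facts that we need about finite-dimensional nilpotent groups. Section~\ref{s.inf} contains the results. Two auxiliary lemmas are proved in the appendices.

In more detail, Subsections~\ref{ss.def} and~\ref{ss.sp} give the definitions of the induced representation and of the spectrum of a representation. In Subsection~\ref{ss.lim} we obtain irreducible representations as limits of Kirillov representations. In Subsection~\ref{ss.pol} we show that every functional has a polarization which is a union of finite-dimensional polarizations. These two steps lead to the main result, Theorem~\ref{t.main} in Subsection~\ref{ss.main}: {\it every functional, in every Hilbert--Lie completion on which it is continuous, gives irreducible induced representations}. The measures are Gaussian with rapidly decreasing variances, and two of these representations with the same functional are equivalent if and only if their measures are equivalent.

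Subsection~\ref{ss.gen} returns to generic orbits. For a residual set of functionals, which includes the antidiagonal ones, and for {\it arbitrary} quasi-invariant measures, irreducibility is equivalent to ergodicity. We also find the criterion of equivalence. It confirms the conjecture for antidiagonal functionals and refutes it in general. For the remaining functionals ergodicity does not imply irreducibility (Example~\ref{ex.erg}), so some further condition on the measure is needed in Theorem~\ref{t.main}. Our condition is only sufficient, and we do not give explicit rates.

In Subsection~\ref{ss.dual} we show that {\it the irreducible representations are classified up to weak equivalence by the closures of the orbits}, and that every class contains induced representations. The classification holds for all locally nilpotent Lie algebras of countable dimension. It is a unitary counterpart of the description of primitive ideals of the enveloping algebra due to Ignatyev and Petukhov \cite{IP}. Finally, in Subsection~\ref{ss.non} we give {\it an irreducible representation that is not induced} from a character for any Hilbert--Lie completion.

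\section{Induced representations, finite-dimensional case}\label{s.fin}

\subsection{Orbit method for nilpotent Lie groups}
Let $\ff$ be a real nilpotent Lie algebra of finite dimension and let $\Gamma=\exp\ff$. We write the coadjoint action on the right: $\langle yt,x\rangle=\langle y,txt^{-1}\rangle$. Put $\beta_y(x,x')=\langle y,[x,x']\rangle$. A subalgebra $\h$ is {\it subordinate} to $y$ if it is isotropic for $\beta_y$. It is a {\it polarization} if it is also a maximal isotropic subspace. A subordinate subalgebra defines the character
\begin{equation}\label{chi}
\chi_y(h)=\exp 2\pi i\langle y,\log h\rangle,\qquad h\in H=\exp\h .
\end{equation}
We use the same terms in infinite dimension.

\begin{thm}[\cite{Kir,Br,CG,CG88}]\label{t.kir}
{\rm(a)} If $\h$ is a polarization, then $\pi[y]=\Ind_H^\Gamma\chi_y$ is irreducible, and its class does not depend on $\h$. The map $y\mapsto\pi[y]$ induces a homeomorphism $\ff^*/\Gamma\to\widehat\Gamma$.

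{\rm(b)} The image of $C^*(\Gamma)$ under $\pi[y]$ is the algebra of compact operators.

{\rm(c)} Let $\ff'\subset\ff$ be a subalgebra and $\Gamma'=\exp\ff'$. The support of $\pi[y]|_{\Gamma'}$ corresponds to the closure of $(y\Gamma)|_{\ff'}$.

{\rm(d)} If $\ff'$ has codimension one, then either $\pi[y]|_{\Gamma'}\simeq\pi[y|_{\ff'}]$ or $\pi[y]\simeq\Ind_{\Gamma'}^\Gamma\pi[y|_{\ff'}]$.
\end{thm}

For a unitary representation $\pi$ of $\Gamma$, let $S(\pi)\subset\ff^*$ be the closed invariant set of those $y$ for which $\pi[y]$ is weakly contained in $\pi$. The representation $\pi$ is weakly equivalent to the direct sum of these $\pi[y]$. Hence (c) gives
\begin{equation}\label{restr}
S(\pi|_{\Gamma'})=\overline{S(\pi)|_{\ff'}} .
\end{equation}

\subsection{Chains of representations}\label{ss.chain}
Let $0=\g_0\subset\g_1\subset\cdots$ be nilpotent Lie algebras with $\dim\g_j=j$. Then $\g_{j-1}$ is an ideal of $\g_j$. Put $\g=\bigcup_j\g_j$ and $G_j=\exp\g_j$, and fix $e_j\in\g_j\setminus\g_{j-1}$. For $\Lambda\subset\mathbb N$ put
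\[
\Lambda_j=\Lambda\cap[1,j],\qquad \cK_j=L^2(\R^{\Lambda_j}),\qquad \cK_0=\mathbb C .
\]
Thus $\cK_j=L^2(\R,\cK_{j-1})$ if $j\in\Lambda$, and $\cK_j=\cK_{j-1}$ otherwise.

\begin{df}
Unitary representations $\pi_j$ of $G_j$ in $\cK_j$ form a {\it chain} if for all $t\in G_{j-1}$
\begin{equation}\label{chain}
\begin{aligned}
\pi_j(t)&=\pi_{j-1}(t)&&(j\notin\Lambda),\\
(\pi_j(t)u)(s)&=\pi_{j-1}(e^{se_j}te^{-se_j})u(s)&&(j\in\Lambda).
\end{aligned}
\end{equation}
Let $y\in\g^*$. An index $j$ is {\it good} if $\pi_j\simeq\pi[y|_{\g_j}]$. A {\it $y$-chain} is a chain with infinitely many good indices.
\end{df}

The second formula in \eqref{chain} describes the restriction of $\Ind_{G_{j-1}}^{G_j}\pi_{j-1}$ to $G_{j-1}$. So, by Theorem~\ref{t.kir}(d), a $y$-chain exists for every $y$.

Chains also arise from a subalgebra $\h\subset\g$ subordinate to $y$. Put $\h_j=\h\cap\g_j$, $H_j=\exp\h_j$ and $\Lambda=\{j:\h_j=\h_{j-1}\}$. Choose $e_j\in\h$ for $j\notin\Lambda$, and set
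\begin{equation}\label{Phi}
\Phi_j(s)=\prod_{k\in\Lambda_j}\exp(s_ke_k),\qquad s\in\R^{\Lambda_j},
\end{equation}
with $k$ increasing from left to right.

\begin{lem}\label{l.chain}
The map $\Phi_j$ identifies $\R^{\Lambda_j}$ with $H_j\backslash G_j$, and Lebesgue measure with an invariant measure. The representations $\pi_j=\Ind_{H_j}^{G_j}\chi_y$, realized in $\cK_j$ by $F\mapsto F\circ\Phi_j$, form a chain.
\end{lem}

\begin{proof}
We use induction on $j$. If $j\notin\Lambda$, then $G_j=H_jG_{j-1}$ and $H_j\backslash G_j=H_{j-1}\backslash G_{j-1}$. This space has a $G_j$-invariant measure, which must be the $G_{j-1}$-invariant one. If $j\in\Lambda$, then $H_j=H_{j-1}$ and $G_j=G_{j-1}\exp(\R e_j)$. Both assertions then follow from the identity $xe^{se_j}t=x(e^{se_j}te^{-se_j})e^{se_j}$ for $x,t\in G_{j-1}$, since $\exp(\R e_j)$ acts by shifts of the last coordinate.
\end{proof}

\section{Induced representations, infinite-dimensional case}\label{s.inf}

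\subsection{Hilbert--Lie groups $B_2(a)$ and induced representations}\label{ss.def}
Let $\g$ be the linear span of the matrix units $E_{kn}$, where $k<n$ are integers, and let $G=B_0^{\Z}=I+\g=\exp\g$. The dual $\g^*$ consists of all strictly lower triangular matrices, with the pairing $\langle y,x\rangle=\sum_{k<n}x_{kn}y_{nk}$. We give it the topology of entrywise convergence. All representations are unitary and continuous on the finite-dimensional subgroups.

A {\it weight} is a family of numbers $a_{kn}>0$, $k<n$, such that for some constant $C$
\begin{equation}\label{weight}
a_{kn}\le Ca_{km}a_{mn},\qquad k<m<n .
\end{equation}
Following \cite{Kos88,Kos14}, let $\fb_2(a)$ be the completion of $\g$ in the norm $\|x\|^2=\sum a_{kn}x_{kn}^2$, and let $\tilde G=B_2(a)=I+\fb_2(a)$. The dual space is $\fb_2^*(a)=\{y:\sum y_{nk}^2/a_{kn}<\infty\}$. Every $y\in\g^*$ belongs to $\fb_2^*(a)$ for some weight $a$. This fact, and the properties of $B_2(a)$ used below, are proved in Lemma~\ref{l.hilb}.

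Let $y\in\fb_2^*(a)$, and let $\tilde\h\subset\fb_2(a)$ be a closed subalgebra subordinate to $y$. Then $\tilde H=\exp\tilde\h$ is a closed subgroup, and \eqref{chi} is a continuous character of it. Let $\mu$ be a Borel probability measure on the Polish space $\tilde X=\tilde H\backslash\tilde G$ that is quasi-invariant under the right action of $G$. Call a function $F$ on $\tilde G$ {\it equivariant} if $F(hx)=\chi_y(h)F(x)$ for all $h\in\tilde H$.

\begin{df}[\cite{Kos14}]\label{d.ind}
The {\it induced representation} $T=\Ind(\tilde\h,y,\mu)$ of $G$ acts on the equivariant functions with $\int_{\tilde X}|F|^2d\mu<\infty$ by
\begin{equation}\label{ind}
(T(t)F)(x)=\Bigl(\frac{d\mu(xt)}{d\mu(x)}\Bigr)^{1/2}F(xt).
\end{equation}
\end{df}

Restricting $F$ to a Borel section of $\tilde G\to\tilde X$ turns \eqref{ind} into the cocycle formula of \cite[Definition~3.4]{Kos14}.

\subsection{Spectrum of a representation}\label{ss.sp}
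In this subsection and the next, $\g=\bigcup_j\g_j$ may be any Lie algebra as in Subsection~\ref{ss.chain}, and $G=\bigcup_jG_j$. Every real locally nilpotent Lie algebra of countably infinite dimension has this form.

We say that $\pi$ is {\it weakly contained} in $\pi'$ if this holds for the restrictions to each $G_j$. {\it Weak equivalence} means mutual weak containment. Put
\[
\Sp\pi=\{z\in\g^*: z|_{\g_j}\in S(\pi|_{G_j})\text{ for all }j\}.
\]
This is a closed $G$-invariant set. By \eqref{restr} it does not depend on the choice of the $\g_j$.

\begin{lem}\label{l.sp}
The set $(\Sp\pi)|_{\g_j}$ is dense in $S(\pi|_{G_j})$. Consequently $\pi$ is weakly contained in $\pi'$ if and only if $\Sp\pi\subset\Sp\pi'$.
\end{lem}

\begin{proof}
By \eqref{restr}, the sets $S(\pi|_{G_j})$ form a projective sequence of complete metric spaces and uniformly continuous maps with dense images. By the Mittag-Leffler theorem \cite[Ch.~II, \S3.5]{Bou}, its limit has dense image in each term.
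\end{proof}

\subsection{Limits of Kirillov representations}\label{ss.lim}
Fix a $y$-chain $(\pi_j)$. Let $\sigma=(\sigma_k)_{k\in\Lambda}$ with $0<\sigma_k\le1$. Let $\varphi_{\sigma_k}^2$, with $\varphi_{\sigma_k}>0$, be the density of the centered Gaussian measure of variance $\sigma_k^2$. Let $\gamma_\sigma$ be the product of these measures on $\R^\Lambda$, and put $\mathcal H^\sigma=L^2(\R^\Lambda,\gamma_\sigma)$. Define isometries $J_j:\cK_{j-1}\to\cK_j$ and $\iota_j:\cK_j\to\mathcal H^\sigma$ by
\[
J_ju=\begin{cases}u\otimes\varphi_{\sigma_j},&j\in\Lambda,\\ u,&j\notin\Lambda,\end{cases}
\qquad \iota_ju=u\Big/\prod_{k\in\Lambda_j}\varphi_{\sigma_k}(s_k).
\]
Then $\iota_jJ_j=\iota_{j-1}$. The space $\mathcal H^\sigma$ is the tensor product of $\iota_j\cK_j$ and the $L^2$-space of the remaining variables. So $T_j=\iota_j\pi_j\iota_j^{-1}\otimes1$ is a representation of $G_j$ in $\mathcal H^\sigma$.

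Let $r_j=r_j(\sigma)$ be the least integer such that $r_j>j$ and $r_j\ge1/\sigma_k$ for all $k\in\Lambda_j$. Given numbers $\delta(j,r)\in(0,1]$, call $\sigma$ {\it admissible} if
\begin{equation}\label{adm}
\sigma_j\le\delta(j,r_{j-1}(\sigma))\qquad\text{for all }j\in\Lambda .
\end{equation}
The right side depends only on the $\sigma_k$ with $k<j$. Thus admissible sequences exist, and \eqref{adm} says that each term is small enough relative to the preceding ones.

\begin{thm}\label{t.lim}
The numbers $\delta(j,r)$ can be chosen so that the following holds for all admissible $\sigma$ and $\sigma'$.

{\rm(a)} The strong limit $T^\sigma(t)=\lim_jT_j(t)$ exists for all $t\in G$ and is an irreducible representation.

{\rm(b)} $\Sp T^\sigma=\overline{yG}$.

{\rm(c)} If $\gamma_\sigma$ and $\gamma_{\sigma'}$ are not equivalent, then $T^\sigma\not\simeq T^{\sigma'}$.
\end{thm}

\begin{proof}
Step 1) {\it Choice of $\delta$.} Give $\g$ the Euclidean norm in which the $e_k$ are orthonormal, and put $Q_{j,r}=\exp\{x\in\g_j:|x|\le r\}$. For each $i$ fix a dense sequence $(c_{i,l})_{l\ge1}$ in $C^*(G_i)$. For $b\in C^*(G_i)$ and $i\le j$, we write $\pi_j(b)$ for the image of $b$ under $\pi_j|_{G_i}$.

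By induction on $j$, choose compact sets $\cU_{j,r}$ of unit vectors of $\cK_j$, increasing in $r\ge1$, with the following properties:
\begin{itemize}
\item $1\in\cU_{0,1}$, and $\bigcup_r\cU_{j,r}$ is dense in the unit sphere;
\item $J_j\cU_{j-1,r}\subset\cU_{j,r}$ for every value $\sigma_j\in[1/r,1]$;
\item if $i\le j$ and $l\le r$, then $\|\pi_j(c_{i,l})u\|\ge\|\pi_j(c_{i,l})\|-2^{-j}$ for some $u\in\cU_{j,r}$.
\end{itemize}
Write $P_{u,v}=\langle\,\cdot\,,v\rangle u$. Next choose finite subsets $\cB_{j,r}$ of the disjoint union of the algebras $C^*(G_i)$, $i\le j$. We require that they increase in $j$ and $r$ and contain the $c_{i,l}$ with $i\le j$, $l\le r$. For good $j$ we also require that for all $u,v\in\cU_{j,r}$ there is $b\in\cB_{j,r}$ with
\begin{equation}\label{rankone}
\|b\|\le2,\qquad \|\pi_j(b)-P_{u,v}\|\le2^{-j}.
\end{equation}
This is possible by Theorem~\ref{t.kir}(b) and the compactness of $\cU_{j,r}$.

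For $j\in\Lambda$ and $t\in G_{j-1}$, formula \eqref{chain} gives
\[
\|\pi_j(t)J_ju-J_j\pi_{j-1}(t)u\|^2=\int_\R\|\pi_{j-1}(e^{se_j}te^{-se_j})u-\pi_{j-1}(t)u\|^2\varphi_{\sigma_j}^2(s)\,ds .
\]
As $\sigma_j\to0$, this tends to zero uniformly for $t$ and $u$ in compact sets. By integration and density, the left side also tends to zero if $t$ is replaced by an element of $C^*(G_i)$, $i<j$. Choose $\delta(j,r)$ so that $\sigma_j\le\delta(j,r)$ implies
\begin{equation}\label{step}
\|\pi_j(b)J_ju-J_j\pi_{j-1}(b)u\|\le2^{-j}
\end{equation}
for all $u\in\cU_{j-1,r}$ and $b\in Q_{j-1,r}\cup\cB_{j-1,r}$. For $j\notin\Lambda$ the left side of \eqref{step} vanishes.

Step 2) {\it Convergence.} Let $\sigma$ be admissible. Since $J_{j+1}\cU_{j,r_j}\subset\cU_{j+1,r_{j+1}}$, we may sum \eqref{step}. For $j'\ge j$ we get
\begin{equation}\label{tele}
\|T_{j'}(b)\iota_ju-\iota_j\pi_j(b)u\|\le2^{-j},\qquad u\in\cU_{j,r_j},\quad b\in Q_{j,r_j}\cup\cB_{j,r_j}.
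\end{equation}
The set $\mathcal D=\bigcup_{i,r}\iota_i\cU_{i,r}$ is total in $\mathcal H^\sigma$, and each of its elements lies in $\iota_j\cU_{j,r_j}$ for all large $j$. Hence $T_j(t)$ converges strongly, uniformly on compact subsets of each $G_i$. The limit $T=T^\sigma$ is a homomorphism of $G$ into the isometries, so it is a unitary representation. Moreover, $T_j(b)\to T(b)$ strongly for $b\in C^*(G_i)$, and \eqref{tele} holds with $T$ in place of $T_{j'}$.

Step 3) {\it Irreducibility.} Let $u,v\in\mathcal D$. For each large good $j$, take $b_j\in\cB_{j,r_j}$ satisfying \eqref{rankone} for $\iota_j^{-1}u$ and $\iota_j^{-1}v$. For $w\in\mathcal D$ and large $j$, \eqref{tele} gives $\|T(b_j)w-P_{u,v}w\|\le2^{1-j}$. Since $\|b_j\|\le2$, it follows that $T(b_j)\to P_{u,v}$ strongly. Thus $T(G)''$ contains all $P_{u,v}$ with $u,v\in\mathcal D$, which proves (a).

Step 4) {\it Spectrum.} Let $c=c_{i,l}$. Strong convergence gives $\|T(c)\|\le\sup\|\pi_j(c)\|$, where the supremum is over good $j\ge i$. The third property of $\cU_{j,r}$ and \eqref{tele} give $\|T(c)\|\ge\|\pi_j(c)\|-2^{1-j}$ for large $j$. For good $j$, the set $S(\pi_j|_{G_i})$ is the closure of $(yG_j)|_{\g_i}$, so $\|\pi_j(c)\|$ increases along the good indices. Hence $\|T(c)\|=\sup\|\pi_j(c)\|$, and by density this holds on all of $C^*(G_i)$. Therefore $S(T|_{G_i})$ is the closure of $(yG)|_{\g_i}$ for every $i$. This proves (b).

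Step 5) {\it Inequivalence.} By Kakutani's theorem \cite{Kak}, the hypothesis of (c) means that $\prod_{k\in\Lambda}\langle\varphi_{\sigma_k},\varphi_{\sigma'_k}\rangle=0$. By symmetry, we may assume that $r_j(\sigma)\le r_j(\sigma')$ for infinitely many good $j$, and we consider only these $j$. Put $\Omega_j=\bigotimes_{k\in\Lambda_j}\varphi_{\sigma_k}\in\cU_{j,r_j(\sigma)}$. Take $b_j\in\cB_{j,r_j(\sigma)}$ satisfying \eqref{rankone} with $u=v=\Omega_j$. By Step~3, $T^\sigma(b_j)$ tends strongly to the projection onto the constants.

We also have $b_j\in\cB_{j,r_j(\sigma')}$, so \eqref{tele} applies to $T^{\sigma'}(b_j)$. Let $\iota'_i$ be the isometries corresponding to $\sigma'$. For $u\in\cU_{i,r}$ and large $j$ we obtain
\[
\|T^{\sigma'}(b_j)\iota'_iu\|\le2^{1-j}+\prod_{k\in\Lambda_j\setminus\Lambda_i}\langle\varphi_{\sigma_k},\varphi_{\sigma'_k}\rangle\longrightarrow0 .
\]
So $T^{\sigma'}(b_j)\to0$ strongly, and the two representations are not equivalent.
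\end{proof}

\subsection{Polarizations for arbitrary orbits}\label{ss.pol}
We return to $G=B_0^{\Z}$. For $m\in\Z$, let $\n(m)$ be the span of the $E_{kn}$ with $k\le m<n$, and let $\fk(m)$ be the span of the other $E_{kn}$. Then $\n(m)$ is an abelian ideal, $\fk(m)$ is a subalgebra, and $\g=\fk(m)\ltimes\n(m)$.

\begin{thm}\label{t.pol}
Every $y\in\g^*$ has a polarization $\h\supset\n(0)$ with the following property. Each finite-dimensional subspace of $\g$ lies in a finite-dimensional subalgebra $\ff$ such that $\h\cap\ff$ is a polarization of $\ff$ at $y|_\ff$.
\end{thm}

As in Vergne's construction \cite{Ver}, we build $\h$ along an increasing sequence of ideals. Here these ideals have infinite dimension, but each step can be reduced to a finite-dimensional one.

\begin{proof}
Write $\n=\n(0)$, $\fk=\fk(0)$ and $\beta=\beta_y$. Consider the subalgebra
\[
\fs=\{x\in\fk:\beta(x,\n)=0\}.
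\]
The sign $\perp$ will denote the $\beta$-orthogonal complement in $\fs$. For $r\ge0$ put
\begin{align*}
\fk_r&=\operatorname{span}\{E_{kn}\in\fk:\ 0<k\le r\ \text{ or }\ -r<n\le0\},\\
\mathfrak c_r&=\operatorname{span}\{E_{kn}:\ 0<k\le r<n\ \text{ or }\ k\le-r<n\le0\}.
\end{align*}
Both are ideals of $\fk$, and $\bigcup_r\fk_r=\fk$. The ideal $\mathfrak c_r$ is abelian and has finite codimension in $\fk_r$.

Step 1) {\it Construction of $\h$.} Call an isotropic subspace $\fp\subset\fs$ {\it stable} if $[\fp^\perp,\fp]\subset\fp$. In this case $\fp$ is a subalgebra, and so is $\fp^\perp$ by the Jacobi identity. Any isotropic $\fp^\perp$-invariant subspace $\fp'$ between $\fp$ and $\fp^\perp$ is again stable, because $\fp'^\perp\subset\fp^\perp$.

We construct stable subspaces $0=\fp_0\subset\fp_1\subset\cdots$ such that
\begin{equation}\label{pr}
\fp_r^\perp\cap\fk_r=\fp_r .
\end{equation}
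Given $\fp_{r-1}$, put $\fp=\fp_{r-1}+(\fp_{r-1}^\perp\cap\mathfrak c_r)$. This subspace of $\fk_r$ is stable, since $\mathfrak c_r$ is an abelian ideal. We have $\fp^\perp\cap\mathfrak c_r\subset\fp$, so the quotient $(\fp^\perp\cap\fk_r)/\fp$ has finite dimension. The Lie algebra $\fp^\perp$ acts on it by nilpotent operators. If the quotient is nonzero, Engel's theorem gives $x\in(\fp^\perp\cap\fk_r)\setminus\fp$ with $[\fp^\perp,x]\subset\fp$. Then $\fp+\R x$ is stable, and the corresponding quotient has smaller dimension. After finitely many repetitions we obtain $\fp_r$.

Put $\h=\n+\bigcup_r\fp_r$. This is a subalgebra subordinate to $y$.

Step 2) {\it Construction of $\ff$.} Let $V\subset\g$ have finite dimension, and take $r$ with $V\subset\n+\fk_r$. On $\fs\cap\fk_r$ the form $\beta$ has the isotropic subspace $\fs\cap\mathfrak c_r$ of finite codimension, so it has finite rank there. By \eqref{pr}, there is therefore a finite-dimensional $P\subset\fp_r$ with $P^\perp\cap\fk_r=\fp_r$.

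Let $\fk'\subset\fk_r$ be the finite-dimensional subalgebra generated by $P$ and the $\fk$-components of the elements of $V$. Let $\n'$ be the span of the $E_{kn}$ with $-N\le k\le0<n\le N$. For large $N$, the space $\ff=\fk'+\n'$ is a subalgebra containing $V$, and
\[
\{x\in\fk':\beta(x,\n')=0\}=\fk'\cap\fs .
\]
Suppose that $x+v$, with $x\in\fk'$ and $v\in\n'$, is orthogonal to $\h\cap\ff$. Orthogonality to $\n'$ gives $x\in\fs$. Since $\beta(v,P)=0$, orthogonality to $P$ gives $x\in\fp_r$. Hence $x+v\in\h$, and $\h\cap\ff$ is a polarization of $\ff$.

Every element of $\g$ lies in such a subalgebra $\ff$. So $\h$ is a maximal isotropic subspace of $\g$.
\end{proof}

\subsection{Construction and irreducibility of the induced representations for arbitrary orbits}\label{ss.main}
Let $a$ be any weight and let $y\in\fb_2^*(a)$. Let $\h$ be the polarization of Theorem~\ref{t.pol} and $\tilde\h$ its closure in $\fb_2(a)$.

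Exhaust $\g$ by an increasing sequence of subalgebras $\ff$ as in Theorem~\ref{t.pol}, and refine it to a sequence $\g_j$ with $\dim\g_j=j$. By Lemma~\ref{l.chain} and Theorem~\ref{t.kir}(a), the representations $\pi_j=\Ind_{H_j}^{G_j}\chi_y$ form a $y$-chain. With $\Lambda$ and $\Phi_j$ as in \eqref{Phi}, put
\[
\Phi(s)=\lim_j\Phi_j(s)\in\tilde G
\]
for those $s\in\R^\Lambda$ for which the limit exists. Let $\mu_\sigma$ be the image of $\gamma_\sigma$ under the map $s\mapsto\tilde H\Phi(s)$.

\begin{thm}\label{t.main}
There are numbers $\delta(j,r)>0$ such that the following holds for all admissible $\sigma$ and $\sigma'$.

{\rm(a)} $\mu_\sigma$ is a well-defined $G$-quasi-invariant probability measure on $\tilde X$, and the induced representation $T^{y,\sigma}=\Ind(\tilde\h,y,\mu_\sigma)$ is irreducible.

{\rm(b)} $\Sp T^{y,\sigma}=\overline{yG}$.

{\rm(c)} $T^{y,\sigma}\simeq T^{y,\sigma'}$ if and only if $\mu_\sigma\sim\mu_{\sigma'}$. This happens if and only if $\sum_{k\in\Lambda}\log^2(\sigma_k/\sigma'_k)<\infty$.

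\noindent If $\beta_y$ has infinite rank, there is a continuum of pairwise inequivalent representations $T^{y,\sigma}$.
\end{thm}

The proof consists in identifying $T^{y,\sigma}$ with the limit representation of Theorem~\ref{t.lim}. For this we need to know that the $s_k$ can serve as coordinates on $\tilde X$.

\begin{lem}\label{l.chart}
There are numbers $\varepsilon_k\in(0,1]$ such that $\Phi$ is defined on the set
\[
D=\{s\in\R^\Lambda:|s_k|\le\varepsilon_k\text{ for all but finitely many }k\},
\]
and the map $s\mapsto\tilde H\Phi(s)$ is injective on $D$.
\end{lem}

\begin{proof}
An element of $\tilde\h\cap\g$ is $\beta_y$-orthogonal to $\h$ by continuity, so it lies in $\h$. Thus $\tilde H\cap G_j=H_j$, and $\tilde H\Phi_j(s)\ne\tilde H\Phi_j(s')$ for distinct $s,s'\in\R^{\Lambda_j}$. Since $\tilde H$ is closed, compactness gives $\eta_j>0$ such that
\begin{equation}\label{sep}
\tilde H\Phi_j(s)g\ne\tilde H\Phi_j(s')g'
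\end{equation}
whenever $s,s'\in[-j,j]^{\Lambda_j}$, $\max_k|s_k-s'_k|\ge1/j$, $\|g-I\|\le\eta_j$ and $\|g'-I\|\le\eta_j$.

In the Banach algebra $\fb_2(a)$, the product $\prod_{k>j}\exp(s_ke_k)$ converges and lies within $\eta_j$ of $I$ as soon as $\sum_{k>j}|s_k|\,\|e_k\|\le\eta'_j$, for a suitable $\eta'_j>0$. Choose $\varepsilon_k\le 1$ with $\varepsilon_k\|e_k\|\le2^{-k}\eta'_j$ for all $j<k$. Then $\Phi$ is defined on $D$. For distinct $s,s'\in D$ and large $j$, \eqref{sep} applies to their first coordinates, with $g$ and $g'$ the tails of the two products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Decrease the numbers given by Theorem~\ref{t.lim} so that $\delta(j,r)\le2^{-j}\varepsilon_j$. By the Borel--Cantelli lemma, $\gamma_\sigma(D)=1$. By Lemma~\ref{l.chart} and the Lusin--Souslin theorem \cite[15.1--15.2]{Kec}, the map $s\mapsto\tilde H\Phi(s)$ is a Borel isomorphism of $D$ onto a Borel subset of $\tilde X$. Write $\mu=\mu_\sigma$. Then $F\mapsto F\circ\Phi$ is a unitary map from the space of square integrable equivariant functions onto $\mathcal H^\sigma$.

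Let $\mathcal F$ be the set of bounded continuous equivariant functions. It is a module over $C_b(\tilde X)$. By Lemma~\ref{l.hilb}(c) and the Lindel\"of property, some countable subset of $\mathcal F$ has no common zero. Hence $\mathcal F$ is dense in the space of square integrable equivariant functions.

Fix $t\in G$ and $F\in\mathcal F$. For large $j$, the definition of $\pi_j$ gives
\[
T_j(t)(F\circ\Phi_j)(s)=\rho_j(s)\,F(\Phi_j(s)t),\qquad \rho_j=|T_j(t)1| .
\]
As $j\to\infty$, we have $\Phi_j\to\Phi$ almost everywhere, and $\rho_j\to\rho=|T^\sigma(t)1|$ in $\mathcal H^\sigma$. Therefore
\begin{equation}\label{ident}
T^\sigma(t)(F\circ\Phi)(s)=\rho(s)\,F(\Phi(s)t).
\end{equation}
Regard $\rho$ as a function on $\tilde X$. Apply \eqref{ident} to $\psi F$ with $\psi\in C_b(\tilde X)$, and take norms:
\[
\int|\psi(x)|^2|F(x)|^2d\mu(x)=\int|\psi(xt)|^2|F(xt)|^2\rho(x)^2d\mu(x).
\]
It follows that $\mu(At)=\int_A\rho^2d\mu$ for all Borel sets $A$. Since $t$ is arbitrary, $\mu$ is quasi-invariant, and $\rho^2=d\mu(xt)/d\mu(x)$. Now \eqref{ident} and the density of $\mathcal F$ show that $T^{y,\sigma}\simeq T^\sigma$. So (a) and (b) follow from Theorem~\ref{t.lim}.

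We have $\mu_\sigma\sim\mu_{\sigma'}$ if and only if $\gamma_\sigma\sim\gamma_{\sigma'}$. By Kakutani's theorem, this is equivalent to the convergence of the series in (c). Equivalent measures give equivalent induced representations, through multiplication by the square root of the density. The converse is Theorem~\ref{t.lim}(c).

Finally, if $\beta_y$ has infinite rank, then $\h$ has infinite codimension and $\Lambda$ is infinite. Choose $\bar\sigma_k$ one at a time so that all sequences with $\sigma_k\in\{\bar\sigma_k/2,\bar\sigma_k\}$ are admissible. Two such sequences give equivalent representations only if they differ in finitely many places.
\end{proof}

\subsection{Criteria of irreducibility and equivalence for generic orbits}\label{ss.gen}
Fix a weight $a$. Let $\tilde\n(m)$ and $\tilde\fk(m)$ be the closures of $\n(m)$ and $\fk(m)$, and put $\tilde K=I+\tilde\fk(m)$. For $\tilde\h=\tilde\n(m)$ we have $\tilde X=\tilde K$. The representation $T^{m,y,\mu}=\Ind(\tilde\n(m),y,\mu)$ acts in $L^2(\tilde K,\mu)$. The subgroup $K=I+\fk(m)$ acts by right shifts as in \eqref{ind}, and for $v\in\n(m)$
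\begin{equation}\label{mult}
(T(I+v)f)(x)=e^{2\pi i\langle\omega_y(x),v\rangle}f(x),\qquad \omega_y(x)=(yx)|_{\n(m)} .
\end{equation}

Call $y\in\fb_2^*(a)$ {\it $m$-regular} if no nonzero $x\in\tilde\fk(m)$ satisfies $\beta_y(x,\n(m))=0$. This means that $\tilde\n(m)$ is a polarization of $\fb_2(a)$. Call $y$ {\it $m$-antidiagonal} if $y_{nk}\ne0$ exactly when $k+n=2m+1$. The orbits of the antidiagonal functionals are the generic orbits of \cite{Kos14}. Write $L_g\mu$ for the image of $\mu$ under $x\mapsto gx$.

\begin{thm}\label{t.gen}
Let $\mu$ and $\mu'$ be arbitrary quasi-invariant measures.

{\rm(a)} If $y$ is $m$-regular, the commutant of $T^{m,y,\mu}$ consists of the multiplications by the $K$-invariant functions in $L^\infty(\tilde K,\mu)$. In particular, $T^{m,y,\mu}$ is irreducible if and only if $\mu$ is ergodic.

{\rm(b)} If $y$ and $y'$ are $m$-regular, then $T^{m,y,\mu}\simeq T^{m,y',\mu'}$ if and only if there is $g\in\tilde K$ such that $y'=yg$ on $\n(m)$ and $\mu\sim L_g\mu'$.

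{\rm(c)} Every $m$-antidiagonal functional is $m$-regular. If $y$ is $m$-antidiagonal and $y'$ is $m'$-antidiagonal, then $T^{m,y,\mu}\simeq T^{m',y',\mu'}$ if and only if $m=m'$, $y=y'$ and $\mu\sim\mu'$. Distinct antidiagonal functionals lie in distinct $\tilde G$-orbits.
\end{thm}

As in \cite{Kos14}, we show that the operators \eqref{mult} generate a maximal abelian algebra. The following lemma replaces the Gauss decomposition of infinite matrices used there.

\begin{lem}\label{l.inj}
If $y$ is $m$-regular, then $\omega_y$ is a Borel isomorphism of $\tilde K$ onto a Borel subset of $\n(m)^*$.
\end{lem}

\begin{proof}
Suppose that $g=I+x\in\tilde K$ satisfies $\langle y,gvg^{-1}\rangle=\langle y,v\rangle$ for all $v\in\n(m)$, and hence for all $v\in\tilde\n(m)$. Replacing $v$ by $vg$, we get $\langle y,xv-vx\rangle=0$, so $x=0$. Thus the continuous map $\omega_y$ is injective, and the Lusin--Souslin theorem applies.
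\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gen}]
(a) By Lemma~\ref{l.inj}, the coordinates of $\omega_y$ generate the Borel $\sigma$-algebra of $\tilde K$. So the operators \eqref{mult} generate the maximal abelian algebra $L^\infty(\tilde K,\mu)$. An operator in the commutant is therefore a multiplication. It commutes with the shifts exactly when the function is $K$-invariant.

(b) The spectral measure class of the restriction to $I+\n(m)$ is that of $\omega_y(\mu)$. If the representations are equivalent, then $\omega_y(\mu)\sim\omega_{y'}(\mu')$. In particular, the images of $\omega_y$ and $\omega_{y'}$ meet. So $y'=yg$ on $\n(m)$ for some $g\in\tilde K$, and then $\omega_{y'}(x)=\omega_y(gx)$. Lemma~\ref{l.inj} now gives $\mu\sim L_g\mu'$. Conversely, the change of variables $x\mapsto gx$ carries $T^{m,y',\mu'}$ to $T^{m,y,L_g\mu'}$.

(c) Put $\bar k=2m+1-k$. For $x\in\tilde\fk(m)$ and $k\le m<n$,
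\begin{equation}\label{anti}
\beta_y(x,E_{kn})=y_{n\bar n}\,x_{\bar nk}-y_{\bar kk}\,x_{n\bar k}.
\end{equation}
The first term can be nonzero only if $\bar n<k$, and the second only if $\bar n>k$. Every entry of $x$ occurs in one of these expressions. Hence $y$ is $m$-regular.

Let $m\le m'$, and let $\tilde{\mathfrak c}$ be the closure of $\n(m)\cap\n(m')$. It is a two-sided ideal of the associative algebra $\fb_2(a)$. Suppose that the two representations are equivalent, or that $y$ and $y'$ lie in one orbit. In either case $y'=yg$ on $\tilde{\mathfrak c}$ for some $g\in\tilde G$. In the first case this follows as in (b), from the spectral measures on $\n(m)\cap\n(m')$. Thus
\[
\langle y',g^{-1}v\rangle=\langle y,vg^{-1}\rangle,\qquad v\in\tilde{\mathfrak c}.
\]
Take $v=E_{\bar nn}$ with $n>m'$. The right side equals $y_{n\bar n}\neq0$. The matrix $g^{-1}v$ is supported at positions $(k,n)$ with $k+n\le2m+1$, so the left side equals $y'_{n\bar n}$. This forces $m=m'$ and $y=y'$. In (b) we then have $g=I$ by Lemma~\ref{l.inj}, so equivalence amounts to $\mu\sim\mu'$.
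\end{proof}

\begin{rem}
The $m$-regular functionals form a dense $G_\delta$ subset of $\fb_2^*(a)$. Indeed, for fixed $k,n,r$, consider the $y$ for which $\beta_y(x,\n(m))=0$ has a solution $x\in\tilde\fk(m)$ with $\|x\|\le1$ and $|x_{kn}|\ge1/r$. This set is closed, by weak compactness of the unit ball. For density, note that regularity is $\tilde K$-invariant and depends only on $y|_{\n(m)}$. By the finite Gauss decomposition, almost every finite square block at the corner of $\n(m)^*$ lies in the $K$-orbit of an invertible antidiagonal block. It remains to add a small antidiagonal tail.
\end{rem}

\begin{rem}
By (c), Conjecture~3.5 of \cite{Kos14} is true for antidiagonal functionals. For regular functionals both of its implications fail. Let $y$ be $m$-antidiagonal and let $\mu$ be any quasi-invariant measure.

First, $\mu$ is carried by a $\sigma$-compact set $A$, and by Baire's theorem there is $g\in\tilde K\setminus AA^{-1}$. Then $L_g\mu\perp\mu$. By (b), $T^{m,y,\mu}\not\simeq T^{m,yg,\mu}$, although the orbit and the measure are the same.

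Second, let $z\in\fb_2^*(a)$ be supported in column $m+1$. Then $T^{m,y+z,\mu}=T^{m,y,\mu}$. If $y+z=yg$, then Lemma~\ref{l.inj} gives $g=I+v$ with $v\in\tilde\n(m)$, and so $z_{n,m+1}=y_{n\bar n}v_{\bar n,m+1}$ for $n>m+1$. In orthonormal bases, this diagonal operator $v\mapsto z$ has entries whose squares are
\[
\frac{y_{n\bar n}^2}{a_{\bar n,m+1}a_{m+1,n}}\le \frac{Cy_{n\bar n}^2}{a_{\bar nn}}\longrightarrow0 .
\]
It is therefore not surjective. So for a suitable $z$, the functionals $y$ and $y+z$ lie in different orbits.
\end{rem}

\begin{ex}\label{ex.erg}
In Theorem~\ref{t.main} one cannot allow all ergodic measures. Take $m=0$, and obtain $y^0$ from an antidiagonal functional by replacing the entry $y_{2,-1}$ with zero. By \eqref{anti}, the solutions $x\in\tilde\fk(0)$ of $\beta_{y^0}(x,\n(0))=0$ are spanned by $E_{12}$ and $E_{-1,0}$. Choose $g\in\tilde K$ so that row $2$ of $g$ and column $-1$ of $g^{-1}$ have infinite support. For $y=y^0g$ the solutions are spanned by $E_{12}g$ and $g^{-1}E_{-1,0}$, and no nonzero solution lies in $\g$. So Theorem~\ref{t.pol} gives $\h=\n(0)$ for $y$.

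The group $\tilde K$ is the product of two factors, with indices $>0$ and $\le0$. On the first factor, let the entries $x_{kn}$ be independent centered Gaussian variables with variances $\sigma_{kn}^2$ such that
\[
\sum_{k,n} a_{kn}\sigma_{kn}^2<\infty,\qquad \sum_{n>2}\sigma_{2n}^2/\sigma_{1n}^2<\infty .
\]
Right shifts by matrices with indices in $[1,N]$ act transitively on the $N\times N$ corner and fix the other entries. So this measure is quasi-invariant, and it is ergodic by the zero-one law. By the Cameron--Martin theorem, applied conditionally on row $2$, it is also quasi-invariant under the left shift by $I+E_{12}$. On the second factor, take the image of a similar ergodic measure, for the reflected weight, under reflection in the antidiagonal followed by inversion.

The product $\mu^0$ of these two measures is ergodic. The left shift by $I+E_{12}$ preserves $\omega_{y^0}$, so it defines a nonscalar unitary operator commuting with $T^{0,y^0,\mu^0}$. Hence $T^{0,y,\mu}\simeq T^{0,y^0,\mu^0}$ is reducible for the ergodic measure $\mu=L_{g^{-1}}\mu^0$.
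\end{ex}

\subsection{Description of the dual up to weak equivalence}\label{ss.dual}

\begin{thm}\label{t.dual}
Let $\g$ be a real locally nilpotent Lie algebra of countably infinite dimension, and let $G=\exp\g$. The map $\pi\mapsto\Sp\pi$ is a bijection from the weak equivalence classes of irreducible representations of $G$ onto the set of orbit closures $\overline{yG}$, $y\in\g^*$.

For $G=B_0^{\Z}$, every irreducible representation is weakly equivalent to one of the induced representations $T^{y,\sigma}$. Two of these, $T^{y,\sigma}$ and $T^{y',\sigma'}$, are weakly equivalent if and only if $\overline{yG}=\overline{y'G}$.
\end{thm}

\begin{proof}
In view of Lemma~\ref{l.sp} and Theorems~\ref{t.lim} and~\ref{t.main}, we need only show that $\Sp\pi$ contains a dense orbit when $\pi$ is irreducible. We adapt the usual proof that a prime ideal of a separable $C^*$-algebra is primitive. The space $\Sp\pi$ is Polish and nonempty. By Baire's theorem, it suffices to find an orbit meeting two given nonempty open subsets $O_1,O_2\subset\Sp\pi$.

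We may assume that $O_l=\{z\in\Sp\pi:z|_{\g_i}\in V_l\}$, with $V_l$ open in $\g_i^*$. By Theorem~\ref{t.kir}(a), there are $b_l\in C^*(G_i)$ such that $\pi(b_l)\ne0$ and $\pi[z](b_l)=0$ for all $z\in\g_i^*\setminus V_lG_i$. By irreducibility, $\pi(b_1)\pi(t)\pi(b_2)\ne0$ for some $j\ge i$ and $t\in G_j$.

The product $b_1tb_2$ defines a multiplier of $C^*(G_j)$. So $\pi[z](b_1tb_2)\ne0$ for some $z\in S(\pi|_{G_j})$. By Theorem~\ref{t.kir}(c), the set $(zG_j)|_{\g_i}$ meets both $V_1$ and $V_2$. This is an open condition on $z$. By Lemma~\ref{l.sp}, it holds for the restriction to $\g_j$ of some point of $\Sp\pi$. The orbit of this point meets $O_1$ and $O_2$.
\end{proof}

\subsection{An irreducible representation that is not induced}\label{ss.non}
Let $\nu$ be the law of a sequence $q=(q_n)_{n\ge1}$ of independent Gaussian variables with mean $1$ and variance $1$. Define a representation $\Pi$ of $B_0^{\Z}$ in $L^2(\nu)$ as follows. It is trivial on the normal subgroup generated by the $I+sE_{kn}$ with $k<0$. On the complementary subgroup it is given by
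\begin{align*}
\Bigl(\Pi\Bigl(I+\sum_{n\geq1}\xi_nE_{0n}\Bigr)f\Bigr)(q)&=e^{2\pi i\sum\xi_nq_n}f(q),\\
(\Pi(t)f)(q)&=\Bigl(\frac{d\nu(t^{-1}q)}{d\nu(q)}\Bigr)^{1/2}f(t^{-1}q),
\end{align*}
where $t-I$ has all its indices $\ge1$.

\begin{thm}\label{t.non}
The representation $\Pi$ is irreducible. It is not equivalent to $\Ind(\tilde\h,y,\mu)$ for any weight $a$, any $y\in\fb_2^*(a)$, any closed subalgebra $\tilde\h$ subordinate to $y$, and any quasi-invariant measure $\mu$.
\end{thm}

\begin{proof}
The operators of the first kind generate $L^\infty(\nu)$. If $q_N\neq0$, the matrices $t$ with indices in $[1,N]$ act transitively on $(q_1,\dots,q_{N-1})$ and fix the other coordinates. So $\nu$ is ergodic by the zero-one law, and $\Pi$ is irreducible.

Suppose that $\Pi\simeq T=\Ind(\tilde\h,y,\mu)$. Put $\tilde\h_0=\tilde\h\cap\ker y$, and let $\cW\subset\fb_2^*(a)$ be the annihilator of $\tilde\h_0$. Then $[\tilde\h,\tilde\h]\subset\tilde\h_0$, the space $\cW$ is $\tilde H$-invariant, and $\tilde\h_0$ is the annihilator of $\cW$.

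Step 1) {\it Every $z\in\cW$ satisfies}
\begin{equation}\label{minors}
z_{nk}=0\quad(k<0),\qquad z_{nk}z_{n'k'}=z_{nk'}z_{n'k}\quad(0\le k<k'<n<n').
\end{equation}
Fix $m\geq 0$. Pass to Lebesgue measure in $q_1,\dots,q_m$ and take the Fourier transform in these variables. For $0\le k\le m<n$, the operator $\Pi(I+sE_{kn})$ becomes multiplication by $e^{2\pi isp_kq_n}$, where $p_0=1$ and $p_1,\dots,p_m$ are the dual variables. So the relations \eqref{minors} hold on the support of the spectral measure of the corresponding abelian subgroups.

If $z=y$ on $\tilde\h$, then $T=\Ind(\tilde\h,z,\mu)$, and Lemma~\ref{l.supp} shows that $z$ satisfies \eqref{minors}. The multiples of such $z$ are dense in $\cW$, and the relations are homogeneous. This proves the claim.

For $m\ge0$ put $V_m=\{(z_{n0})_{n>m}:z\in\cW\}$. We distinguish two cases.

Step 2) {\it Suppose that $\dim V_m\ge2$ for all $m$.} Fix $k\ge1$. By \eqref{minors}, if the vector $(z_{n0})_{n>k}$ is nonzero, then $(z_{nk})_{n>k}$ is a multiple $w(z)$ of it. If two elements $z,z'$ give linearly independent vectors, then $w(z)=w(z+z')=w(z')$. Since $\dim V_k\ge2$, the factor is constant. So there are numbers $w_k$, with $w_0=1$, such that
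\[
z_{nk}=w_kz_{n0},\qquad z\in\cW,\quad 0\le k<n .
\]
Therefore $x'=E_{kn}-w_kE_{0n}$ lies in $\tilde\h_0$ for $1\le k<n$. For $x\in\tilde\h$ and $z\in\cW$ we get
\[
0=\langle z,[x,x']\rangle=z_{n0}\sum_{0\le j<k}w_jx_{jk}.
\]
Since $V_k\ne0$, the last sum vanishes for every $k\ge1$. As $y\in\cW$, it follows that
\[
\langle y,x\rangle=\sum_{k\geq1}y_{k0}\sum_{0\le j<k}w_jx_{jk}=0 .
\]
Thus $\chi_y=1$, and $T$ commutes with complex conjugation. Then the spectral measure class of $\Pi$ on row $0$ is invariant under $q\mapsto-q$. But $\nu$ and its reflection are mutually singular by the law of large numbers, a contradiction.

Step 3) {\it Suppose that $V_m=\R v$ for some $m$}, where $v$ may be zero. Let $\mathfrak r$ be the span of the $E_{0n}$ with $n>m$. For $x\in\tilde G$ put
\[
\ell(x)=\{(zx)|_{\mathfrak r}:z\in\cW\}=\R\,x^{-1}v .
\]
Here a matrix acts on $v$ through its block with indices $>m$. The function $\ell$ is well defined on $\tilde X$ and is invariant under $\exp\mathfrak r$. Disintegrate $\mu$ over $\ell$. Then $T|_{\exp\mathfrak r}$ is the direct integral of representations $T_\ell$, given by \eqref{ind} with the conditional measures.

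If $\xi\in\mathfrak r$ annihilates $\ell(x)$, then $x\xi x^{-1}\in\tilde\h_0$. So $e^\xi$ fixes the point $\tilde Hx$, and $F(xe^\xi)=F(x)$. Hence $T_\ell$ is trivial on the annihilator of $\ell$, and its spectral measure is carried by $\ell$. We conclude that for $\nu$-almost every $q$, the tail $(q_n)_{n>m}$ has the form
\begin{equation}\label{tail}
\lambda x^{-1}v,\qquad \lambda\ne0,\quad x\in\tilde G .
\end{equation}
In particular, $v$ has infinite support.

Step 4) {\it Property \eqref{tail} is impossible.} Put
\[
\tau_k=\sum_{n>k}\frac{v_n^2}{a_{0n}},\qquad c_k=\frac1{a_{0k}\tau_k},\qquad \mathcal E=\Bigl\{u:\sum_{k>m}c_ku_k^2<\infty\Bigr\}.
\]
The numbers $\tau_k$ are positive and tend to zero. For $x'\in\fb_2(a)$, the Cauchy--Schwarz inequality and \eqref{weight} give
\[
(x'v)_k^2\le Ca_{0k}\tau_k\sum_{n>k}a_{kn}(x'_{kn})^2 ,
\]
so $x'v\in\mathcal E$. On the other hand, $v\notin\mathcal E$, because
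\[
\sum_{k>m} c_kv_k^2=\sum_{k>m}\frac{\tau_{k-1}-\tau_k}{\tau_k}\ge\sum_{k>m}\log\frac{\tau_{k-1}}{\tau_k}=\infty .
\]
By \eqref{tail}, for almost every $q$ there is a unique $\lambda(q)$ such that $q-\lambda(q)v\in\mathcal E$, and $\lambda(q)\ne0$. The Borel function $\lambda$ does not change when finitely many coordinates are altered, so it is constant almost everywhere. Hence $q-q'\in\mathcal E$ almost surely for two independent samples $q,q'$. The differences $q_k-q'_k$ are independent, identically distributed Gaussian variables, so $\sum c_k<\infty$. But then $q\in\mathcal E$ almost surely, and $\lambda=0$. This contradiction completes the proof.
\end{proof}

\section{Appendix 1. Some properties of the groups $B_2(a)$}

\begin{lem}\label{l.hilb}
{\rm(a)} Every $y\in\g^*$ lies in $\fb_2^*(a)$ for some weight $a$.

{\rm(b)} $B_2(a)$ is a Hilbert--Lie group, and $\exp:\fb_2(a)\to B_2(a)$ is an analytic diffeomorphism.

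{\rm(c)} Let $\tilde\h$ be a closed subalgebra subordinate to $y\in\fb_2^*(a)$. Then $\tilde H=\exp\tilde\h$ is a closed subgroup and $\chi_y$ is a continuous character of it. For every $x\in\tilde G$ there is a bounded continuous equivariant function $F$ with $F(x)\ne0$.
\end{lem}

\begin{proof}
(a) Let $M_N$ be the maximum of $|y_{nk}|$ over $|k|,|n|\le N$. Take $a_{kn}=w_kw_n$ with $w_n=2^{|n|}(1+M_{|n|})^2$.

(b) By \eqref{weight} and the Cauchy--Schwarz inequality, $\|xx'\|\le\sqrt C\|x\|\,\|x'\|$. Write $x=x'+x''$, where $x'$ has $d$ nonzero entries and $\|x''\|\le\varepsilon$. A product of matrices $x'$ and $x''$ with more than $d$ factors $x'$ vanishes, since an increasing sequence of indices passes through each position at most once. Expanding $x^r$, we see that the spectral radius of $x$ is at most $\sqrt C\varepsilon$. Hence it is zero. The series for $(I+x)^{-1}$ and $\log(I+x)$ therefore converge locally uniformly on all of $\fb_2(a)$.

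(c) For small $x,x'\in\tilde\h$, the Campbell--Hausdorff formula shows that $\log(e^xe^{x'})$ lies in $\tilde\h$ and that the value of $y$ on it is $\langle y,x+x'\rangle$. By analyticity, both statements hold for all $x,x'\in\tilde\h$. The subspace $\tilde\h$ has a closed complement. By the inverse function theorem, $\tilde G\to\tilde X$ is then a locally trivial principal bundle. A local section and a continuous cutoff function on $\tilde X$ give $F$.
\end{proof}

\section{Appendix 2. Restrictions to abelian subgroups}

\begin{lem}\label{l.supp}
Let $T=\Ind(\tilde\h,y,\mu)$, and let $\mathfrak a\subset\g$ be a finite-dimensional abelian subalgebra. Then $y|_{\mathfrak a}$ belongs to the support of the spectral measure of $T|_{\exp\mathfrak a}$.
\end{lem}

\begin{proof}
We construct approximate eigenvectors. The function $\theta(x)=\exp2\pi i\langle y,\log x\rangle$ is continuous on $\tilde G$, and it is multiplicative on $\tilde H$ and on $\exp\mathfrak a$. Fix $\varepsilon>0$ and a compact set $A\subset\mathfrak a$ containing $0$. Take a ball $Q\subset\mathfrak a$ with $|Q\triangle(Q+w)|\le\varepsilon|Q|$ for all $w\in A$, and put $Q'=Q+A$. Choose an open neighborhood $U$ of $I$ in $\tilde G$ such that
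\[
|\theta(u'e^vu^{-1})-\theta(e^v)|<\varepsilon,\qquad u,u'\in U,\quad v\in Q'-Q' .
\]

In each coset that meets $U\exp Q'$, choose measurably a representative $ue^v$ with $u\in U$ and $v\in Q'$ \cite[18.1]{Kec}. Put $F(hue^v)=\chi_y(h)\theta(e^v)$ for these representatives, and put $F=0$ on the other cosets. If $hue^v=h'u'e^{v'}$, then $h'^{-1}h=u'e^{v'-v}u^{-1}$. So $|F(hue^v)-\chi_y(h)\theta(e^v)|<\varepsilon$ for {\it all} $h\in\tilde H$, $u\in U$ and $v\in Q'$. Consequently
\[
|F(xe^w)-\theta(e^w)F(x)|<2\varepsilon,\qquad x\in\tilde HU\exp Q,\quad w\in A .
\]

Countably many $G$-translates of the image of $U$ cover $\tilde X$, so this image has positive measure. Let $\mu_0$ be the normalized restriction of $\mu$ to it, and let $\mu_1$ be the average of the translates of $\mu_0$ by $e^v$, $v\in Q$. Then $\mu_1\ll\mu$. For $w\in A$, translation by $e^{\pm w}$ changes $\mu_1$ by at most $\varepsilon$ in the variation norm. The unit vector $f=F\,(d\mu_1/d\mu)^{1/2}$ therefore satisfies
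\[
\|T(e^w)f-e^{2\pi i\langle y,w\rangle}f\|\le\sqrt\varepsilon+2\varepsilon,\qquad w\in A .
\]
Since $\varepsilon$ and $A$ are arbitrary, the lemma follows.
\end{proof}

\end{document}
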